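\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{dfn}{Definition}[section]
\newtheorem{rem}[dfn]{Remark}
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{prop}[dfn]{Proposition}

\def\proof{\par\medskip\noindent{\it Proof: }}
\def\qed{\hfill$\square$\par\medskip}
\def\C{\mathbb C}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\E{\mathbb E}
\def\P{\mathbb P}
\def\B{{\mathcal B}}
\def\cC{{\mathcal C}}
\def\cO{{\mathcal O}}
\def\U{{\mathcal U}}
\def\p{{\mathcal P}}
\def\m{{\mathfrak m}}
\def\fn{{\mathfrak n}}
\def\fb{{\mathfrak b}}
\def\fc{{\mathfrak c}}
\def\fd{{\mathfrak d}}
\def\fj{{\mathfrak j}}
\def\fl{{\mathfrak l}}
\def\fsl{{\mathfrak{sl}}}
\def\eps{\epsilon}
\def\la{\lambda}
\def\si{\sigma}
\def\ga{\gamma}
\def\Ga{\Gamma}
\def\Si{\Sigma}
\def\Om{\Omega}
\def\<{\langle}
\def\>{\rangle}
\def\H{{\rm H}}
\def\ad{\mathop{\rm ad}\nolimits}
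\def\tr{\mathop{\rm tr}\nolimits}
\def\diag{\mathop{\rm diag}\nolimits}

\begin{document}
\title{The finite dimensional quantizations of bending deformations of polygons in $\E^3$ and their monodromy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Let $\B$ be the Lie algebra generated by the bending Hamiltonians on the moduli space $M_r$ of $n$-gon linkages in $\E^3$. Kapovich and Millson quantized $\B$ by linearizing at a degenerate polygon, and identified the monodromy in terms of the Gassner representation. We classify all finite dimensional representations of $\B$, for all $n$ and $r$. Apart from an abelian factor they come from jets at the degenerate polygons, and the irreducible ones are tensor products of Schur functors of those of Kapovich and Millson. We compute the monodromy to every order and find its Zariski closure. The main step is to show that $\B$ contains the Poisson bracket of any two polynomial functions on $M_r$. This step also yields the Zariski density of the $\fsl_2$ Knizhnik--Zamolodchikov monodromy for arbitrary spins and irrational parameter.
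\end{abstract}

\section{Introduction}

In \cite{KM2} Kapovich and Millson posed the problem of quantizing the bending deformations of polygons introduced in \cite{KM1} and \cite{Kl}. Let $M_r$ be the space of closed polygons $e=(e_1,\dots,e_n)$ in $\E^3$ with side-lengths $r=(r_1,\dots,r_n)$, modulo orientation-preserving isometries. We assume that $n\ge4$ and $2r_i<r_1+\dots+r_n$ for all $i$, since otherwise $M_r$ has at most one point. Let $\B$ be the complex Lie algebra generated under the Poisson bracket by the bending Hamiltonians
$$
f_{ij}(e)=\|e_i+e_j\|^2,\qquad i\ne j .
$$
A {\em quantization} of $\B$ is a finite dimensional representation of $\B$.

Let $\p_n$ be the Malcev Lie algebra of the pure braid group $P_n$, with its standard generators $X_{ij}$. By \cite{Kl}, the rule $X_{ij}\mapsto\frac12f_{ij}$ defines a homomorphism $\p_n\to\B$. By \cite{Ko}, a finite dimensional representation $\rho$ of $\p_n$ defines a flat connection
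$$
\nabla=d+\sum_{i<j}\frac{dz_i-dz_j}{z_i-z_j}\,\rho(X_{ij})
$$
over the space $\C^n_*$ of $n$ distinct points in $\C$. So each quantization has a {\em monodromy}, which is a representation of $P_n$.

The singular points of $M_r$ are the degenerate (that is, collinear) polygons. They are indexed by the set
$$
D=\{\eps\in\{\pm1\}^n:\ \textstyle\sum_i\eps_ir_i=0,\ \eps_n=1\}.
$$
For $\eps\in D$ put $\la_i=\sqrt{-1}\,\eps_ir_i$ and $W_\eps=\C^n_0/\C\la$, where $\C^n_0$ is the space of row vectors with sum zero. The Jordan--Pochhammer matrix $J_{ij}(\la)$ sends a row vector $x$ to the row vector with $i$-th entry $\la_jx_i-\la_ix_j$, $j$-th entry $\la_ix_j-\la_jx_i$, and all other entries zero. Let $\Ga_n$ be the fundamental group of the $n$ times punctured sphere, with standard generators $\ga_j$, and define a character by $\chi_\eps(\ga_j)=e^{-2\pi\eps_jr_j}$. The main results of \cite{KM2} are as follows. The linearized bending fields act on $W_\eps$ by the matrices $J_{ij}(\la)$. The monodromy of the equation $dF=F\sum_{i<j}J_{ij}(\la)\,d\log(z_i-z_j)$ on $W_\eps$ is the action of $P_n$ on $\H_1(\Ga_n,\C_{\chi_\eps^{-1}})$, and this is dual to a quotient of a specialized reduced Gassner representation. After the traces are subtracted from the matrices, $W_\eps$ becomes a quantization of $\B$ (see \S\ref{jets}).

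This gives one quantization for each degenerate polygon, and none if $M_r$ is smooth. Our purpose is to find all quantizations and their monodromy. We first determine $\B$. Let $A$ be the Poisson algebra of complex polynomial functions on $M_r$, and let $\{A,A\}$ be the span of all Poisson brackets.

\medskip
{\bf Theorem A.} {\em We have $[\B,\B]=\{A,A\}$ and $\B={\rm span}\{f_{ij}\}\oplus\{A,A\}$. The first summand has dimension $\binom{n-1}{2}$.}

\medskip
For $\eps\in D$ let $\m_\eps\subset A$ be the corresponding maximal ideal. For $k\ge1$ the space of jets $\fj^k_\eps=\m_\eps/\m_\eps^{k+1}$ is a Lie algebra under the Poisson bracket. We will see that it is an extension of $\fsl(W_\eps)$ by a nilpotent ideal. Put $\fj^k=\prod_{\eps\in D}\fj^k_\eps$ and $\B^{ab}=\B/[\B,\B]$. Taking jets without constant term gives a homomorphism
$$
\pi_k:\B\longrightarrow\B^{ab}\times\fj^k .
$$

{\bf Theorem B.} {\em Each $\pi_k$ is surjective, and every quantization of $\B$ factors through some $\pi_k$.}

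\medskip
{\bf Corollary.} {\em If $M_r$ is smooth then every quantization of $\B$ is abelian. In general, the irreducible quantizations are, without repetition,
$$
\C_\alpha\otimes\bigotimes_{\eps\in D}{\mathbb S}_{\mu_\eps}(W_\eps),
$$
where $\alpha$ is a linear form on $\B^{ab}$ and ${\mathbb S}_{\mu_\eps}$ is the Schur functor of a partition $\mu_\eps$ with at most $n-3$ parts. Up to a character of $P_n$, the monodromy of this quantization is $\bigotimes_\eps{\mathbb S}_{\mu_\eps}\H_1(\Ga_n,\C_{\chi_\eps^{-1}})$.}

\medskip
To describe the monodromy of the higher jets we need more notation. Let $\cC$ be the coordinate ring of the variety of characters of representations $\si:\Ga_n\to SL_2(\C)$ with $\tr\si(\ga_j)=2\cosh\pi r_j$ for all $j$. Let $\fc_\eps\subset\cC$ be the maximal ideal of the representation
$$
\si_\eps(\ga_j)=\diag(e^{\pi\eps_jr_j},e^{-\pi\eps_jr_j}).
$$
The group $P_n$ acts on $\cC$ and preserves $\fc_\eps$.

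\medskip
{\bf Theorem C.} {\em Let $\eps\in D$.
\begin{enumerate}
\item For every $k$, the monodromy of the quantization $A/\m_\eps^{k+1}$ is equivalent to the representation of $P_n$ on $\cC/\fc_\eps^{k+1}$.
\item A pure braid acts trivially in all of these representations if and only if it is trivial in the mapping class group of the $n$ times punctured sphere.
\item For every finite dimensional representation $\rho$ of $\fj^k$, the monodromy group is Zariski dense in the connected algebraic group with Lie algebra $\rho(\fj^k)$.
\end{enumerate}}

Together with \cite{KM2}, part (1) determines the monodromy of every quantization; see Remark \ref{all}.

Klyachko's original proposal was to use the geometric quantization of $M_r$. Let $V_1,\dots,V_n$ be irreducible representations of $SU(2)$, and let $H_s$ be the multiplicity space of spin $s$ in $V_1\otimes\dots\otimes V_n$. If $V_i$ has spin $r_i$, then $H_0$ is the space in question. The operators corresponding to the functions $e_i\cdot e_j$ are the two-point Casimir operators $\Om_{ij}$, normalized to have rational eigenvalues. They represent $\p_n$, and $X_{ij}\mapsto\hbar\Om_{ij}$ gives the Knizhnik--Zamolodchikov connection. By Theorem B they cannot in general represent $\B$. However, the proof of Theorem A applies to them.

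\medskip
{\bf Theorem D.} {\em For arbitrary $V_1,\dots,V_n$, the Lie algebra generated by the $\Om_{ij}$, $i\ne j$, contains $\bigoplus_s\fsl(H_s)$. For every $\hbar\in\C\setminus\Q$, the Knizhnik--Zamolodchikov monodromy is Zariski dense in $\prod_sPGL(H_s)$, the product being over the nonzero $H_s$.}

\medskip
Several earlier results are related to ours. Gotay, Grabowski and Grundling \cite{GGG} excluded nontrivial finite dimensional representations for certain Poisson algebras of polynomials on compact symplectic manifolds, and Jordan \cite{J} described the finite dimensional simple Poisson modules of an affine Poisson algebra. These results concern a whole Poisson algebra. The difficulty with $\B$ is that it is given only by finitely many Lie generators, and Theorem A removes this difficulty. The passage from Lie ideals to associative ideals in \S\ref{reps} is an argument of a standard type, compare \cite{Gr}, and it uses a finiteness theorem of Etingof and Schedler \cite{ES}.

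Part (1) of Theorem C rests on known ideas. The bending fields define the Schlesinger equations (compare \cite{Re}), and the Riemann--Hilbert map identifies the monodromy of these equations with the action of braids on characters (see \cite{IIS}). Hypergeometric functions appear at reducible representations in \cite{Maz}, and Long \cite{L} linearized the action of braids on $SU(2)$ characters. When all $V_i$ have spin $\frac12$, the two assertions of Theorem D are contained in work of Marin \cite{Mar} and of Kuperberg \cite{Ku}; the latter extends \cite{FLW} and also treats roots of unity. Kuperberg mentions higher colors as a direction for further work. We know of no earlier proof for arbitrary spins.

We do not decide whether a single $k$ can suffice in part (2) of Theorem C. For $k=1$ this is a form of the faithfulness problem for the Gassner representation.

\section{The Poisson algebra of polynomials on $M_r$.}\label{poisson}

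Let $G=SO_3(\C)$ and let $S$ be the algebra of $G$-invariant polynomials in $e_1,\dots,e_n\in\C^3$. We use the Poisson bracket
$$
\{F,F'\}=\sum_i e_i\cdot(\nabla_iF'\times\nabla_iF),\qquad\hbox{so that}\qquad\{F,e_i\}=\nabla_iF\times e_i .
$$
The algebra $S$ is graded, and $\{S_a,S_b\}\subset S_{a+b-1}$. Put
$$
g_{ij}=e_i\cdot e_j,\qquad h_{ijk}=e_i\cdot(e_j\times e_k).
$$
The $g_{ii}$ are central. For $i\neq j$ the derivation $B_{ij}=\{g_{ij},\cdot\}=\{\frac12f_{ij},\cdot\}$ is the bending field of \cite{KM2}. It sends $e_i$ to $e_j\times e_i$ and $e_j$ to $e_i\times e_j$.

By the first fundamental theorem of invariant theory, the even part $S^+$ of $S$ is generated by the $g_{ij}$, and the odd part $S^-$ is generated over $S^+$ by the $h_{ijk}$. A product of two $h$'s is the determinant of the corresponding $3\times3$ matrix of $g$'s. For any indices we have
\begin{equation}\label{four}
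h_{jkl}\,e_i-h_{ikl}\,e_j+h_{ijl}\,e_k-h_{ijk}\,e_l=0 .
\end{equation}
For distinct indices, direct calculation gives
\begin{align}
\{g_{ij},g_{jk}\}&=h_{ijk},\label{b1}\\
\{g_{ij},h_{jkl}\}&=g_{ik}g_{jl}-g_{il}g_{jk},\label{b2}\\
\{g_{ij},h_{ijk}\}&=(g_{ij}+g_{jj})g_{ik}-(g_{ii}+g_{ij})g_{jk}.\label{b3}
\end{align}
We will often use the following consequence of the Leibniz rule:
\begin{equation}\label{cyc}
\{ab,c\}=\{a,bc\}+\{b,ac\}.
\end{equation}

Let $\Si_i$ be the complex sphere $e_i\cdot e_i=r_i^2$, and let $Z\subset\prod\Si_i$ be the subscheme $\sum e_i=0$. We define $A=\cO(Z)^G$. It is a Poisson quotient of $S$.

\begin{lem}\label{irr}
The scheme $Z$ is reduced and irreducible, and $A$ embeds in the algebra of functions on $M_r$.
\end{lem}
\proof Eliminating $e_n$ presents $Z$ as a hypersurface in the smooth variety $\Si_1\times\dots\times\Si_{n-1}$. So all its components have dimension $2n-3$. Project $Z$ to $\Si_1\times\dots\times\Si_{n-2}$ and put $v=e_1+\dots+e_{n-2}$. Where $v\ne0$ the fiber is a plane section of $\Si_{n-1}$. The locus $v=0$ has codimension at least $2$, so its preimage has dimension at most $2n-4$. Hence every component dominates the base. The function $v\cdot v$ is not constant, and the fiber is a smooth conic when $v\cdot v$ is large. Thus $Z$ is irreducible and generically reduced. Being a hypersurface, it is reduced.

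The inequalities on $r$ provide a real nondegenerate polygon. This is a smooth real point of $Z$, so the real points of $Z$ are Zariski dense. \qed

The collinear points of $Z$ are the points $(\eps_ir_iu)_i$ with $u\cdot u=1$ and $\eps\in D$. We regard $D$ as a subset of ${\rm Spec}\,A$.

\begin{lem}\label{fin}
The complement of $D$ in ${\rm Spec}\,A$ is smooth and symplectic. The space $A/\{A,A\}$ is finite dimensional.
\end{lem}
\proof A nontrivial element of $G$ that fixes $e_1$ fixes only the multiples of $e_1$. So $G$ acts freely on the preimage in $Z$ of the complement of $D$. By Luna's slice theorem this preimage is a principal $G$-bundle, and its base is a smooth symplectic quotient. Therefore ${\rm Spec}\,A$ has finitely many symplectic leaves. By \cite[Corollary 1.2]{ES}, an affine Poisson variety $X$ with finitely many symplectic leaves satisfies $\dim\cO(X)/\{\cO(X),\cO(X)\}<\infty$. \qed

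\section{The Lie algebra generated by the bending Hamiltonians.}\label{gen}

We first work with sides of length zero and without the closing condition. Let
$$
Q=S/(g_{11},\dots,g_{nn}).
$$
This Poisson algebra is graded by the degree in each $e_i$, and we write $Q_d$ for the part of total degree $d$. By a {\em generator} we mean an element $g_{ij}$ with $i\ne j$. Let $\fb\subset Q$ be the Lie algebra they generate. Its part of degree $d$ is spanned by the Lie monomials of length $d-1$. Note that $Q_1=0$.

\begin{thm}\label{odd}
For every odd $d$ we have $Q_d\subset\fb$.
\end{thm}

The proof occupies the next three lemmas.

\begin{lem}\label{step1}
For odd $d$ we have $Q_d=\sum_{i\ne j}\{g_{ij},Q_{d-1}\}$.
\end{lem}
\proof By symmetry it suffices to show that the right side contains every element of $Q_d$ that is homogeneous of degree $k\ge1$ in $e_1$. We use descending induction on $k$.

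Put $y_a=g_{1a}$ and $\eta_{ab}=\{y_a,y_b\}=-h_{1ab}$ for $a,b>1$. By (\ref{four}) we can rewrite $g_{1m}h_{jkl}$ so that $e_1$ occurs in the factor $h$. So we need only treat products $\eta_{ab}YP$, where $Y$ is a monomial of degree $k-1$ in the $y_c$, and $P$ is a monomial in the generators not involving $e_1$. The inner product of (\ref{four}) with $e_1$ gives
$$
y_b\eta_{ac}-y_a\eta_{bc}=y_c\eta_{ab}.
$$
Hence $y_b\{y_a,Y\}-y_a\{y_b,Y\}=(k-1)\eta_{ab}Y$, and so
$$
\{y_a,y_bYP\}-\{y_b,y_aYP\}=(k+1)\eta_{ab}YP+Y\bigl(y_b\{y_a,P\}-y_a\{y_b,P\}\bigr).
$$
The last term has degree $k+1$ in $e_1$, and the induction hypothesis applies to it. \qed

\begin{lem}\label{step2}
We have $Q_3+Q_5\subset\fb$.
\end{lem}
\proof The assertion for $Q_3$ is (\ref{b1}). The space $Q_5$ is spanned by the products $g_{ab}h_{ijk}$, whose factors share two, one or no indices. We write $\equiv$ for congruence modulo $\fb$.

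For a set $I$ of indices put $e_I=\sum_{a\in I}e_a$ and $g_I=\frac12e_I\cdot e_I$. Then $g_I$ is a sum of generators, and $\{g_I,e_a\}=e_I\times e_a$ for $a\in I$. The cube of the operator $v\mapsto e_I\times v$ is $-2g_I$ times this operator. Computing $(\ad g_I)^3g_{ij}$ we obtain
\begin{equation}\label{cube}
g_I\sum_{a\in I}h_{aij}\equiv0\qquad(i\in I,\ j\notin I).
\end{equation}
For $|I|=2$ this settles the case of two shared indices.

Next suppose one index is shared, so that four indices occur, say $1,2,3,4$. Put
$$
H_1=h_{234},\quad H_2=-h_{134},\quad H_3=h_{124},\quad H_4=-h_{123},
$$
and $t_{ij}=g_{ij}H_j$ for $i\ne j$. We must show that $t_{ij}\equiv0$. By (\ref{four}) we have $\sum_{j\ne i}t_{ij}=0$. Put $c_j=\sum_{i\ne j}t_{ij}$. For $I=\{1,2,3\}$, $i=1$, $j=4$, the relation (\ref{cube}) reads $g_IH_2\equiv g_IH_3$. By the previous case this means $c_2-t_{42}\equiv c_3-t_{43}$. Permuting the indices, we find that the class of $c_j-t_{ij}$ depends only on $i$. So $t_{ij}\equiv c_j-d_i$ for some $d_i$. Let $\bar c=\sum c_j$ and $\bar d=\sum d_i$. Summing over $j\ne i$, and separately over $i\ne j$, gives
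$$
c_i+3d_i\equiv\bar c,\qquad 2c_j+d_j\equiv\bar d .
$$
Summing again gives $3\bar c\equiv3\bar d$ and $2\bar c\equiv3\bar d$. Hence $\bar c\equiv\bar d\equiv0$, and then $c_i\equiv d_i\equiv0$.

Finally suppose no index is shared. By (\ref{b2}) we have $g_{23}g_{45}\equiv g_{24}g_{35}$. Taking the bracket with $g_{12}$ gives $h_{123}g_{45}\equiv h_{124}g_{35}$. So the transposition $(34)$ fixes the class of $h_{123}g_{45}$, as does $(45)$, while $(12)$ and $(23)$ change its sign. These transpositions generate the symmetric group on five letters and are conjugate in it. Hence the class is zero. \qed

\begin{lem}\label{step3}
Let $d=2k+1\ge7$. If $Q_{d-2}\subset\fb$ then $Q_d\subset\fb$.
\end{lem}
\proof Let $\phi$ be a linear form on $Q$ that vanishes on $\fb$ and in all degrees other than $d$. Put $\<a,b\>=\phi(\{a,b\})$. By Lemma \ref{step1} it is enough to prove
\begin{equation}\label{goal}
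\<x,P\>=0
\end{equation}
for every generator $x$ and every product $P$ of $k$ generators.

\medskip
{\em Step 1: an ideal on which these forms vanish.} The hypothesis gives
\begin{equation}\label{two}
\<x,\{y,a\}\>=0\quad\hbox{for all generators $x,y$ and all $a\in Q$}.
\end{equation}
By the Jacobi identity, $\<u,Q\>=0$ for every Lie monomial $u$ of length at least two in the generators. By Lemma \ref{step2} this holds for all $u\in Q_3+Q_5$. Consider the ideal
$$
{\mathcal I}=\{b\in Q:\ \<x,bQ\>=0\ \hbox{for all generators }x\}.
$$
It contains every $h\in Q_3$, because (\ref{cyc}) gives $\<x,ha\>=\<xh,a\>-\<h,xa\>=0$. It is stable under $\ad y$ for every generator $y$, by (\ref{two}) and the identity $\{y,b\}a=\{y,ba\}-b\{y,a\}$. Now (\ref{b2}) and (\ref{b3}) give, for distinct indices,
\begin{equation}\label{moves}
g_{ik}g_{jl}\equiv g_{il}g_{jk},\qquad g_{ij}g_{ik}\equiv g_{ij}g_{jk}\pmod{\mathcal I}.
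\end{equation}
Modulo ${\mathcal I}$ we also have
\begin{align*}
0&\equiv h_{ijk}^2=2g_{ij}g_{ik}g_{jk}\equiv2g_{ij}^2g_{ik},\\
0&\equiv h_{ijk}h_{ijl}=g_{ij}(g_{ik}g_{jl}+g_{il}g_{jk}-g_{ij}g_{kl})\equiv g_{ij}^2g_{kl}.
\end{align*}
Thus $y^2x\in{\mathcal I}$ for any two distinct generators $x,y$.

\medskip
{\em Step 2: monomials with a repeated factor.} Such a monomial either lies in ${\mathcal I}$ or is a power $y^k$. We have $\<y,y^k\>=0$. For $x\ne y$, (\ref{cyc}) gives $\<x,y^k\>=-k\<y,xy^{k-1}\>$, which vanishes because $k\ge3$. So (\ref{goal}) holds for these monomials.

\medskip
{\em Step 3: a normal form for the others.} A {\em move} on a monomial replaces two distinct factors by any two distinct generators that together involve the same set of indices. Write $\sim$ for the equivalence relation generated by moves. By (\ref{moves}), equivalent monomials are congruent modulo ${\mathcal I}$. By Step 2 we may assume that no monomial equivalent to $P$ has a repeated factor. We claim:

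\smallskip
$(*)$ {\em If $a\ne b$ occur in $P$, then $P\sim g_{ab}P'$, where neither $a$ nor $b$ occurs in $P'$.}

\smallskip
In any monomial involving $a$ and $b$, at most one move is needed to produce the factor $g_{ab}$. So $P\sim g_{ab}P'$. In any such expression $P'$ does not involve both $a$ and $b$, since otherwise we could produce $g_{ab}^2$. Suppose that it involves $a$, so that $P\sim g_{ab}g_{ac}P''$. If $a$ occurred in $P''$, then $P\sim g_{ab}(g_{bc}P'')$ would contradict the preceding observation. Up to moves the indices $a,b,c$ play symmetric roles, so none of them occurs in $P''$. As $k\ge3$, the monomial $P''$ has a factor $g_{pq}$, and
$$
g_{ab}g_{ac}g_{pq}\sim g_{ac}g_{bc}g_{pq}\sim g_{ac}g_{bp}g_{cq}\sim g_{ab}g_{cp}g_{cq}.
$$
This proves $(*)$. In particular, the equivalence class of $P$ is fixed by all permutations of the indices occurring in $P$.

\medskip
{\em Step 4.} We may take $x=g_{12}$. If neither $1$ nor $2$ occurs in $P$, then $\{x,P\}=0$. If both occur, then by $(*)$ the monomial $P$ is equivalent to one that commutes with $x$. So suppose that $1$ occurs and $2$ does not.

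Let $\Lambda$ consist of $2$ and the indices occurring in $P$. For $j\in\Lambda\setminus\{1\}$, let $P_j$ be obtained from $P$ by relabelling its indices so that they form the set $\Lambda\setminus\{j\}$. By Step 3 this is well defined up to equivalence, and $P_2\sim P$. Put $\kappa_j=\<g_{1j},P_j\>$. For distinct $j,l\in\Lambda\setminus\{1\}$, the claim $(*)$ gives $P_j\sim g_{1l}P'$ with $P'$ free of $1,j,l$. Transposing $j$ and $l$ gives $P_l\sim g_{1j}P'$. Therefore
$$
\kappa_j=\phi(\{g_{1j},g_{1l}\}P')=-\kappa_l .
$$
The set $\Lambda\setminus\{1\}$ has at least three elements, so all $\kappa_j$ vanish. This proves (\ref{goal}). \qed

Theorem \ref{odd} follows by induction. To determine $\B^{ab}$ we construct linear forms vanishing on $\{A,A\}$, by continuing Liouville integrals polynomially in the side-lengths.

\begin{lem}\label{trace}
Let $a_i=\pm r_i$, with any choice of signs, and let $s=a_1+\dots+a_n$. There is a linear form $\tau$ on $A$ that vanishes on $\{A,A\}$ and satisfies
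$$
\tau(1)=1,\qquad\tau(g_{ij})=a_ia_j-\frac{s(a_i+a_j)}{n-2}+\frac{s^2}{(n-1)(n-2)}\quad(i\ne j).
$$
\end{lem}
\proof Put $m=n-1$. Let $S'\subset S$ be the algebra of invariants of $e_1,\dots,e_m$, and let $\ell=\|e_1+\dots+e_m\|$. Then $A$ is the quotient of $S'$ by the central elements $g_{ii}-r_i^2$ and $\ell^2-r_n^2$.

For the moment let $a_1,\dots,a_m$ be arbitrary positive numbers, let $s>0$ be small, and put $b=a_1+\dots+a_m-s$. On the product of the real spheres of radii $a_i$ use heights $p_i$, longitudes $\vartheta_i$, and the Liouville measure $d\mu=\prod dp_i\,d\vartheta_i/2\pi$. For $F\in S'$ define
$$
I(F)=\int_{p_1+\dots+p_m\ge b}F\,d\mu .
$$
Integrate over the $\vartheta_i$ and substitute $p_i=a_i-st_i$, with $t$ in the standard simplex. This shows that $I(F)$ is a polynomial in $a_1,\dots,a_m,s$ divisible by $s^m$. In particular $I(1)=s^m/m!$, and for $i<j\le m$
$$
I(g_{ij})=\frac{a_ia_js^m}{m!}-\frac{(a_i+a_j)s^{m+1}}{(m+1)!}+\frac{s^{m+2}}{(m+2)!}.
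$$

Let $\nu_F$ be the push-forward of $F\,d\mu$ by $\ell$. The height of a uniformly rotated vector of length $\ell$ is uniform in $[-\ell,\ell]$. Hence $I(F)=\int_{\ell\ge b}\frac{\ell-b}{2\ell}\,d\nu_F$, and $2b\,\partial_s^2I(F)$ is the density of $\nu_F$ at $b$. Since $\ell^2$ is central and brackets have integral zero, $\nu_F=0$ when $F$ is a bracket. So
$$
\tau(F)=(m-2)!\,s^{2-m}\,\partial_s^2I(F)
$$
is a polynomial in $a_1,\dots,a_m,s$ that vanishes on brackets and satisfies $\tau(g_{ii}F)=a_i^2\tau(F)$ and $\tau(\ell^2F)=b^2\tau(F)$. These are polynomial identities, so they hold for the values in the statement, where $b=-a_n$. Thus $\tau$ descends to $A$. The formula for $\tau(g_{ij})$ follows for $i,j\le m$. It extends to $j=n$ because both sides, summed over $j\ne i$, give $-a_i^2$. \qed

\noindent{\it Proof of Theorem A:} Theorem \ref{odd} says that for odd $d$ every element of $S_d$ has the form
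\begin{equation}\label{lift}
L(g)+\sum_ig_{ii}s_i,\qquad s_i\in S_{d-2},
\end{equation}
where $L$ is a Lie polynomial of degree $d-1$ in the generators. In $A$ the $g_{ii}$ are constants. By induction on $d$, the image $A^-$ of $S^-$ lies in $[\B,\B]$.

Let $A^+$ be the image of $S^+$. By (\ref{b1}), (\ref{cyc}) and the Jacobi identity, $\{A,A\}=\sum\{f_{ij},A\}$. Now $\{f_{ij},A^+\}\subset A^-\subset[\B,\B]$ and $\{f_{ij},A^-\}\subset[\B,\B]$. Hence $\{A,A\}=[\B,\B]$.

The sum of the $f_{ij}$, $i<j$, is the nonzero constant $(n-2)\sum r_i^2$. So the span of the $f_{ij}$ is that of $1$ and the $g_{ij}$. By the $n$ relations $\sum_{j\ne i}g_{ij}=-r_i^2$, each of its elements can be written as $c_0+\sum_{i<j}c_{ij}g_{ij}$ with $c_{ij}=c_{ji}$ and $\sum_{j\ne i}c_{ij}=0$ for all $i$. Such coefficients form a space of dimension $1+\binom n2-n=\binom{n-1}2$. The value of $\tau$ on this element is $c_0+\sum_{i<j}c_{ij}a_ia_j$. If the element lies in $\{A,A\}$, this value is zero for every choice of signs, and so all the coefficients vanish. \qed

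\section{Jets at degenerate polygons.}\label{jets}

Fix a real unit vector $u$, and isotropic vectors $w,\bar w$ orthogonal to it with $w\cdot\bar w=1$ and $u\times w=\sqrt{-1}\,w$. Write
$$
e_i=p_iu+x_iw+y_i\bar w .
$$
The stabilizer $T\cong\C^*$ of $u$ in $G$ acts on $p_i,x_i,y_i$ with weights $0,1,-1$. We state the first lemma so that it will also apply to the character variety.

\begin{lem}\label{slice}
Let $a_i\in\C^*$, and let $Y$ be a closed $G$-invariant subscheme of the product of the spheres $e_i\cdot e_i=a_i^2$. Suppose that $Y$ contains $e^0=(a_iu)_i$. Let $Y'\subset Y$ be defined by $e_n=a_nu$. Let $\m\subset\cO(Y)^G$ and $\fn\subset\cO(Y')$ be the maximal ideals of $e^0$. Then restriction identifies $\cO(Y)^G$ with $\cO(Y')^T$, and
$$
\m^k=(\fn^{2k})^T=(\fn^{2k-1})^T\qquad(k\ge1).
$$
The $\m$-adic completion of $\cO(Y)^G$ is the algebra of ${\rm Lie}(G)$-invariants in $\widehat\cO_{Y,e^0}$.
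\end{lem}
\proof The last sphere is $G/T$, so $Y=G\times_TY'$. This gives the first assertion. The space $(\fn^{2k-1})^T$ is spanned by the monomials of weight zero and degree at least $2k-1$ in the $x_i,y_i,p_i-a_i$. Each of these is a product of at least $k$ factors $x_iy_j$ or $p_i-a_i$, and so lies in $\m^k$. Conversely these factors lie in $\fn^2$, because $2a_i(p_i-a_i)=-(p_i-a_i)^2-2x_iy_i$. This proves the formula for $\m^k$.

It follows that the completion is the algebra of ${\rm Lie}(T)$-invariants in $\widehat\cO_{Y',e^0}$. Since $Y=G\times_TY'$, restriction identifies this with the algebra of ${\rm Lie}(G)$-invariants in $\widehat\cO_{Y,e^0}$. \qed

Now fix $\eps\in D$ and take $Y=Z$, $a_i=\eps_ir_i$, $\m=\m_\eps$ and $W=W_\eps$. The $x_i,y_i$ are local coordinates on $\prod\Si_i$ at $e^0$, and $p_i=a_i-x_iy_i/a_i+\cdots$. Put
$$
q(x,y)=\sum_ix_iy_i/\la_i .
$$
The vector $\la$ is isotropic for $q$ and its orthogonal complement is $\C^n_0$. So $q$ induces a nondegenerate form on $W$.

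Let $F\in S$. By $T$-invariance, $F=F(e^0)+F_2(x,y)+\cdots$ on $\prod\Si_i$, with $F_2$ bilinear. In particular all brackets vanish at $e^0$, so $\{A,A\}\subset\m$ and $\{\m^k,\m^l\}\subset\m^{k+l-1}$. Since $\{y_i,x_i\}=-\la_i$ at $e^0$, we have
$$
\{F,x\}=xL_F+\cdots,\qquad\hbox{where}\quad F_2(x,y)=-q(xL_F,y).
$$
The map $F\mapsto L_F$ is a homomorphism to the Lie algebra of $n\times n$ matrices. The Hamiltonian field of $F$ preserves $\sum e_i$ and vanishes on the orbit $Ge^0$. Hence $\C^nL_F\subset\C^n_0$ and $\la L_F=0$. So $x\mapsto-xL_F$ is a representation of the Lie algebra $S$ on $W$. Let $\theta(F)\in\fsl(W)$ be its traceless part. For $F=\frac12f_{ij}$ we have $L_F=J_{ij}(\la)$, as in \cite{KM2}, and therefore
\begin{equation}\label{theta}
\theta({\textstyle\frac12}f_{ij})\,x=-xJ_{ij}(\la)+\frac{\la_i+\la_j}{n-2}\,x .
\end{equation}

\begin{prop}\label{gr}
The map $\theta$ descends to $A$ and induces an isomorphism of Lie algebras $\m/\m^2\cong\fsl(W)$. As a module over this algebra, $\m^k/\m^{k+1}$ is irreducible, and its highest weight is $k$ times the highest root.
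\end{prop}
\proof The equations $x_n=y_n=\sum x_i=\sum y_i=0$ define a linear space isomorphic to $W\times W$. Near $e^0$, the slice $Z'$ is the hypersurface $\sum(p_i-a_i)=0$ in this space. The leading term of this equation is $-\sqrt{-1}\,q(x,y)$. So the associated graded ring of $\cO(Z')$ at $\fn$ is $\C[W\times W]/(q)$. By Lemma \ref{slice}, $\m^k/\m^{k+1}$ is its part of bidegree $(k,k)$.

For $k=1$ this is the space of bilinear forms on $W$ modulo $q$, and the class of $F-F(e^0)$ is $F_2\equiv q(\theta(F)x,y)$. This proves the first assertion.

Identify the second copy of $W$ with $W^*$ by means of $q$. The natural action of $\fsl(W)$ on $\bigoplus\m^k/\m^{k+1}$ and the action by Poisson brackets are both by derivations. They agree for $k=1$, so they agree for all $k$. By Pieri's rule, ${\rm Sym}^kW^*\otimes{\rm Sym}^kW$ modulo the multiples of $q$ is irreducible with the stated highest weight. \qed

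Thus $\theta$ makes $W_\eps$ a quantization of $\B$. By (\ref{theta}), its monodromy differs from the one computed in \cite{KM2} by a character of $P_n$.

\begin{lem}\label{hom}
The Lie algebra $\fj=\fj^k_\eps$ has trivial center, and $\H_1(\fj)=\H_2(\fj)=0$.
\end{lem}
\proof The ideal $\m^2/\m^{k+1}$ is nilpotent, so $\fj$ has a Levi subalgebra ${\mathfrak s}\cong\fsl(W)$. By Proposition \ref{gr}, as an ${\mathfrak s}$-module $\fj$ is a sum of pairwise nonisomorphic nontrivial irreducible modules $E_1,\dots,E_k$. In particular its center is trivial. Each $E_l$ is self-dual and occurs once in ${\rm Sym}^l{\mathfrak s}$, so its invariant bilinear form is symmetric. Hence neither $\fj$ nor $\Lambda^2\fj$ has a nonzero ${\mathfrak s}$-invariant. But ${\mathfrak s}$ acts semisimply on the chain complex of $\fj$ and trivially on its homology. \qed

\section{The finite dimensional representations of $\B$.}\label{reps}

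Let $\fd=\bigcap_{\eps\in D}\m_\eps$, with $\fd=A$ if $D$ is empty. By the Chinese remainder theorem we have an isomorphism of Lie algebras
\begin{equation}\label{crt}
A/\fd^{k+1}\cong\C^D\times\fj^k,
\end{equation}
where $\C^D$ is abelian and is spanned by the idempotents.

\begin{lem}\label{ideal}
Every Lie ideal $K\subset\B$ of finite codimension contains $\{\fd^{k+1},A\}$ for some $k\geq1$.
\end{lem}
\proof By Theorem A and Lemma \ref{fin}, $\B$ has finite codimension in $A$, and hence so does $K$. Write $A=\B+{\rm span}(F_1,\dots,F_t)$ and put
$$
A_0=\{a\in A:\ \{a,A\}\subset K\}.
$$
This space contains every $a\in K$ with $\{a,F_i\}\in K$ for all $i$, so it has finite codimension. It is an associative subalgebra by (\ref{cyc}), and it is stable under $\B$ by the Jacobi identity.

Let $I=\{a:aA\subset A_0\}$. This is an associative ideal of $A$. It is the kernel of the action of $A_0$ on $A/A_0$ by multiplication, so it has finite codimension. It is stable under $\B$, because $\{b,a\}c=\{b,ac\}-a\{b,c\}$. Since $1$ and $\B$ generate $A$ as an algebra, $I$ is a Poisson ideal. The Hamiltonian flows preserve its finite zero set, so all Hamiltonian fields vanish there. By Lemma \ref{fin} this set lies in $D$. Hence $I$ contains a power of $\fd$. \qed

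\begin{lem}\label{central}
We have $\{A,A\}\cap\fd^{k+1}=\{\fd^{k+1},A\}$.
\end{lem}
\proof The Lie algebra $E=A/\{\fd^{k+1},A\}$ is a central extension of $A/\fd^{k+1}$. We must show that $[E,E]$ meets the kernel trivially. This intersection is the image of $\H_2(A/\fd^{k+1})$ under the map that sends a cycle $\sum a_i\wedge b_i$ to $\sum\{a_i,b_i\}$, computed with any lifts. By (\ref{crt}), Lemma \ref{hom} and the K\"unneth formula, this homology group is $\Lambda^2\C^D$. Choose $F\in A$ taking distinct values at the points of $D$. The idempotents of $A/\fd^{k+1}$ lift to polynomials in $F$, and these lifts Poisson commute. So the image is zero. \qed

\noindent{\it Proof of Theorem B:} By (\ref{crt}) and Lemma \ref{hom}, the space $\{A,A\}$ maps onto $\fj^k$. By Theorem A this says that $\pi_k[\B,\B]=0\times\fj^k$. So $\pi_k$ is surjective. Since $\{A,A\}\subset\fd$, the kernel of $\pi_k$ is $\{A,A\}\cap\fd^{k+1}$. By Lemmas \ref{ideal} and \ref{central}, the kernel of any quantization contains this space for some $k$. \qed

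\noindent{\it Proof of the Corollary:} If $M_r$ is smooth then $\fj^k=0$. In general, the ideal $\prod_\eps\m_\eps^2/\m_\eps^{k+1}$ lies in both the radical and the derived algebra of $\B^{ab}\times\fj^k$. So it acts by zero in every finite dimensional irreducible representation. By Theorem B, the irreducible quantizations are therefore exactly the finite dimensional irreducible representations of $\B^{ab}\times\prod_\eps\fsl(W_\eps)$. These are the ones listed, since $\dim W_\eps=n-2$. Monodromy commutes with tensor operations, so the last assertion follows from (\ref{theta}) and \cite[Theorem B]{KM2}. \qed

\section{The monodromy representations and the character variety.}\label{mono}

We take $\infty$ as the base-point for $\Ga_n=\pi_1(\C\P^1-\{z_1,\dots,z_n\})$. Let $R$ be the scheme of homomorphisms $\si:\Ga_n\to SL_2(\C)$ with $\tr\si(\ga_j)=2\cosh\pi r_j$. Identify $(\C^3,\times)$ with $\fsl_2(\C)$ so that $u=\frac{\sqrt{-1}}2\diag(1,-1)$. Then $G$ acts on $R$ by conjugation, and $\cC=\cO(R)^G$. Taking traceless parts identifies the conjugacy class of each $\si(\ga_j)$ with a complex sphere of nonzero radius. So Lemma \ref{slice} applies to $R$ at $\si_\eps$.

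\begin{lem}\label{Rirr}
The scheme $R$ is reduced and irreducible. Near $\si_\eps$ it is defined in a manifold of dimension $2n-2$ by one equation that vanishes to order at most two.
\end{lem}
\proof The scheme $R$ is the hypersurface $\tr\si(\ga_1\cdots\ga_{n-1})=2\cosh\pi r_n$ in a product of $n-1$ spheres. We argue as in Lemma \ref{irr}, with $v=\si(\ga_1\cdots\ga_{n-2})$. The fiber is a plane section unless $v=\pm1$, and this locus has codimension at least $2$. The function $\tr v$ is not constant. If $v=\diag(t,t^{-1})$ with $t\neq\pm1$, the diagonal entries $\alpha,\delta$ of $\si(\ga_{n-1})$ are determined, and the off-diagonal entries satisfy $\beta\beta'=\alpha\delta-1$. This is a smooth conic for large $t$, since $\alpha\delta\to0$. The first assertion follows.

For the second, give $\si_\eps(\ga_1)$ an upper right entry $\beta$ and $\si_\eps(\ga_2)$ a lower left entry $\beta'$. The trace of the product changes by a nonzero multiple of $\beta\beta'$. \qed

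For $z\in\C^n_*$ and $e\in Z$ consider the Fuchsian system
$$
\frac{d\Psi}{d\zeta}=\sum_i\frac{e_i}{\zeta-z_i}\,\Psi,\qquad\Psi(\infty)=1 .
$$
The point $\infty$ is regular because $\sum e_i=0$. Continuation along a loop $\ga$ changes $\Psi$ to $\Psi\si(\ga)^{-1}$, which defines $\si$. The eigenvalues of $e_i$ are $\pm\sqrt{-1}\,r_i/2$. So $e\mapsto\si$ is a $G$-equivariant holomorphic map $RH_z:Z\to R$. At the degenerate polygon $e^0$ we have
$$
\Psi=\diag(\Phi^{1/2},\Phi^{-1/2}),\qquad\Phi=\prod_i(\zeta-z_i)^{\la_i},
$$
and therefore $RH_z(e^0)=\si_\eps$.

\begin{lem}\label{RH}
For every $k$, the map $RH_z$ induces an isomorphism $\cC/\fc_\eps^{k+1}\to A/\m_\eps^{k+1}$.
\end{lem}
\proof The Zariski tangent space of $Z$ at $e^0$ is $\{(x,y)\in\C^n_0\times\C^n_0\}$, of dimension $2n-2$. We first show that the derivative of $RH_z$ is injective on it. Write the variation of $\Psi$ as $N\Psi$. If the variation of $\si$ is zero, then $N$ is single-valued. Its upper right entry $\psi$ satisfies
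$$
\psi'=\frac{\Phi'}{\Phi}\,\psi+c\sum_i\frac{x_i}{\zeta-z_i},\qquad\psi(\infty)=0,
$$
with a constant $c\ne0$. Since $\la_i\notin\Z$, this equation has a holomorphic solution near $z_i$. Any other local solution differs from it by a multiple of $\Phi$, which is not single-valued. So $\psi$ is holomorphic on $\C\P^1$. Hence $\psi=0$ and $x=0$. In the same way $y=0$.

It follows that $\widehat\cO_{R,\si_\eps}\to\widehat\cO_{Z,e^0}$ is surjective. Each of these rings is the quotient of a power series ring in $2n-2$ variables by one equation. The equation of $Z$ has order at least two, and that of $R$ has order at most two. The surjection lifts to an isomorphism of the power series rings, which sends the equation of $R$ to a multiple of that of $Z$. Comparing orders, the multiplier is a unit. So the surjection is an isomorphism. Now take ${\rm Lie}(G)$-invariants and apply Lemma \ref{slice}. \qed

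\noindent{\it Proof of Theorem C (1):} The bending fields define the system
$$
de_i=\sum_{j\ne i}(e_j\times e_i)\,\frac{dz_i-dz_j}{z_i-z_j}
$$
on $\C^n_*\times Z$. These are the Schlesinger equations. By Schlesinger's theorem (see \cite{Bol}) they are completely integrable, and along their solutions the monodromy of $\Psi$ is constant, the loops being carried along with $z$. So for $\varphi\in\cC$ the function $F(z,e)=\varphi(RH_z(e))$, defined for $z$ in the universal cover of $\C^n_*$, satisfies
$$
d_zF+\sum_{i<j}\frac{dz_i-dz_j}{z_i-z_j}\,B_{ij}F=0 .
$$
Its class in $A/\m_\eps^{k+1}$ is therefore a parallel section of $\nabla$. By Lemma \ref{RH} this identifies $\cC/\fc_\eps^{k+1}$ with the space of parallel sections. Continuation along a pure braid changes the identification of the fundamental group with $\Ga_n$ by the action of that braid. Hence it acts on $\varphi$ by the induced automorphism of $\cC$. \qed

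\noindent{\it Proof of Theorem C (2):} The action on $\cC$ factors through the mapping class group, which gives one implication. Suppose that a pure braid acts trivially on every $\cC/\fc_\eps^{k+1}$. By Lemma \ref{Rirr} the ring $\cC$ is a domain. So by Krull's intersection theorem the braid acts trivially on $\cC$.

For a compact oriented surface, the products of traces along the components of multicurves without contractible components, one for each isotopy class, form a basis of the ring of $SL_2(\C)$ characters \cite{CM}. Fixing the boundary traces, we see that the multicurves without contractible or peripheral components give a basis of $\cC$. So the braid fixes the isotopy class of every essential simple closed curve, and commutes with all Dehn twists. It is therefore central in the pure mapping class group of the punctured sphere. That group is an iterated extension of nonabelian free groups, so its center is trivial. \qed

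The next lemma is a form of the classical Fuchs relation.

\begin{lem}\label{dense}
Let $\rho$ be a representation of $\p_n$ on a finite dimensional space $V$ such that $\sum_{i<j}\rho(X_{ij})=0$. Suppose that the additive group generated by the eigenvalues of the $\rho(X_{ij})$ contains no nonzero integer. Suppose also that the $\rho(X_{ij})$ generate the Lie algebra of a connected algebraic group $H\subset GL(V)$. Then the monodromy group is Zariski dense in $H$.
\end{lem}
\proof The monodromy group lies in $H$. By Chevalley's theorem its Zariski closure is the stabilizer of a line in a rational representation of $GL(V)$. The first two hypotheses pass to such a representation. So it suffices to show, under these hypotheses, that a line invariant under the monodromy is invariant under each $\rho(X_{ij})$.

Restrict $\nabla$ to a general affine line through the base-point. Parallel sections satisfy
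$$
v'(t)=-\sum_{i<j}\frac{\rho(X_{ij})}{t-t_{ij}}\,v(t),
$$
where the $t_{ij}$ are distinct and $\infty$ is a regular point. Take a nonzero solution starting in the invariant line. It is multiplied by a scalar along every loop, and it has moderate growth. So
$$
v(t)=\prod_{i<j}(t-t_{ij})^{\mu_{ij}}\,P(t),
$$
where $P$ is a polynomial vector with all $P(t_{ij})\ne0$. The equation gives $\rho(X_{ij})P(t_{ij})=-\mu_{ij}P(t_{ij})$. Since $v$ is finite and nonzero at $\infty$, we have $\deg P=-\sum\mu_{ij}$. By hypothesis this integer is zero. So $P$ is constant. It spans the given line and is an eigenvector of every $\rho(X_{ij})$. \qed

\noindent{\it Proof of Theorem C (3):} By Theorem B the images of the $X_{ij}$ generate $\rho(\fj^k)$. This Lie algebra is perfect, hence algebraic \cite[Corollary 7.9]{Bo}. The sum of the $f_{ij}$ is constant, so its image in $\fj^k$ is zero. The composition factors of $\rho$ are representations of $\prod\fsl(W_\eps)$. The matrix $J_{ij}(\la)$ has eigenvalues $0$ and $\la_i+\la_j$. So by (\ref{theta}) all eigenvalues of $\rho(X_{ij})$ are purely imaginary, and Lemma \ref{dense} applies. \qed

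\begin{rem}\label{all}
{\rm Finite dimensional representations of $\fj^k$ integrate to the simply connected algebraic group with this Lie algebra, which is an extension of $\prod SL(W_\eps)$ by a unipotent group. Since $\fj^k$ has trivial center, this group acts faithfully on the sum of the spaces $W_\eps$ and $A/\m_\eps^{k+1}$. So every such representation is a subquotient of a tensor construction on these spaces, and its monodromy is obtained from theirs in the same way. For a general quantization, Theorem B shows that the monodromy is the product of such a representation and a commuting abelian one coming from $\B^{ab}$.}
\end{rem}

\section{The geometric quantization of $M_r$.}

Let $L^1,L^2,L^3$ be the standard basis of $(\C^3,\times)$, and let $\U$ be the algebra of $G$-invariants in the $n$-th tensor power of its enveloping algebra. Put $\Om_{ij}=\sum_aL^a_iL^a_j$. The algebra $\U$ is filtered with associated graded algebra $S$. The symbol of $\Om_{ij}$ is $g_{ij}$, and the commutator induces the Poisson bracket up to sign. It follows that the $\Om_{ij}$, including the central elements $\Om_{ii}$, generate $\U$ as an algebra.

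The antipode is an anti-automorphism of $\U$ that fixes each $\Om_{ij}$ and induces $(-1)^d$ on $S_d$. Let $\U^\pm$ be its eigenspaces. Then $[\Om_{ij},\U^+]\subset\U^-$, and every Lie monomial of even length in the $\Om_{ij}$ lies in $\U^-$.

\medskip
\noindent{\it Proof of Theorem D:} By Burnside's theorem and complete reducibility, $\U$ maps onto the commutant $\bigoplus_s{\rm End}(H_s)$ of $SU(2)$. Let $\fl$ be the Lie subalgebra of the commutant generated by the $\Om_{ij}$ with $i\ne j$.

We show by induction on the degree that $\U^-$ maps into $\fl$. A nonzero element $a\in\U^-$ has odd degree $d$, and its symbol has the form (\ref{lift}). Lift each $s_i$ to $\tilde s_i\in\U^-$ by symmetrization. For the appropriate sign, the element
$$
a\pm L(\Om)-\sum_i\Om_{ii}\tilde s_i
$$
lies in $\U^-$ and has degree less than $d$. The $\Om_{ii}$ act by scalars, so the induction hypothesis shows that $a$ maps into $\fl$.

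The identity $[ab,c]=[a,bc]+[b,ca]$ gives $[\U,\U]=\sum_{i\ne j}[\Om_{ij},\U]$. Both $[\Om_{ij},\U^+]$ and $[\Om_{ij},\U^-]$ map into $\fl$. So $\fl$ contains the image of $[\U,\U]$, which is $\bigoplus_s\fsl(H_s)$.

Finally, subtract from each $\hbar\Om_{ij}$ its scalar part on each $H_s$. This does not change the projective monodromy. The resulting operators generate $\bigoplus_s\fsl(H_s)$, and their eigenvalues lie in $\hbar\Q$. Their sum is zero, because $\sum_{i<j}\Om_{ij}$ is scalar on each $H_s$. If $\hbar\notin\Q$, then Lemma \ref{dense} applies with $H=\prod_sSL(H_s)$. \qed

\end{document}
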